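\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\newtheorem*{question}{Boundedness Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Embedding dimension of factorial klt singularities]{On the embedding dimension of factorial klt singularities and Sasaki--Einstein five-spheres}
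\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14B05; Secondary 13F15, 14J45, 53C25.}
\keywords{Factorial singularity, Cox ring, log del Pezzo surface, Sasaki--Einstein metric.}

\begin{abstract}
A factorial klt surface singularity is smooth or of type $E_8$.
We show that in every higher dimension the embedding dimension of factorial klt singularities is unbounded.
For each $n\geq 1$, we construct an isolated factorial canonical threefold singularity of embedding dimension $5n+2$ whose link is diffeomorphic to $S^5$.
Consequently, the dimension and the class group of a klt Fano variety do not bound the number of generators of its Cox ring.
For $n\geq 2$, the singularities carry Ricci-flat K\"ahler cone metrics, so the cones over Sasaki--Einstein five-spheres also have unbounded embedding dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

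\section{Introduction}

A klt singularity of fixed dimension may require arbitrarily many coordinates.
The cone over the rational normal curve of degree $r$, for instance, is a klt surface singularity of embedding dimension $r+1$.
Here, as for all toric and quotient singularities, the large embedding dimension comes from passing to the invariants of a group action, and it disappears once the quotient is undone.

There is a general procedure for undoing such quotients.
One replaces the singularity by the spectrum of its Cox ring, or by the universal cover of its smooth locus, and repeats.
The iteration of Cox rings was introduced by Arzhantsev, Braun, Hausen, and Wrobel in the presence of a torus action of complexity one,~\cite{ABHW18}, and it was studied for arbitrary klt singularities by Braun and Moraga,~\cite{Bra22,BM24}.
The procedure stops, and its outcome is a factorial canonical singularity with trivial regional fundamental group.
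Factorial singularities are therefore the building blocks of the class of klt singularities, and one would like to know how complicated they can be.

\subsection*{Factorial klt singularities}
The most basic measure of complexity is the embedding dimension.

\begin{question}
Is the embedding dimension of a factorial klt singularity bounded in terms of its dimension?
Is this true at least for isolated singularities with simply connected link?
\end{question}

We do not know of a place where a positive answer has been formally conjectured, but the available classification results point in that direction.
An analytically factorial klt surface singularity is smooth or of type $E_8$, by Brieskorn,~\cite{Bri68}, and a normal surface singularity with simply connected link is smooth, by Mumford,~\cite{Mum61}.
Factorial terminal threefold singularities are hypersurfaces, by Reid,~\cite{Rei83}.
Factorial cones with a torus action of complexity one are complete intersections,~\cite{HHS11}, and a canonical complete intersection of dimension $d$ has embedding dimension at most $2d-1$, see Lemma~\ref{lem:ci}.
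Canonical threefold singularities with such an action, together with their iterated Cox rings, were classified by Braun and H\"attig,~\cite{BH20}.
Lastly, Xu and Zhuang bounded the embedding dimension of all klt singularities of fixed dimension whose local volume is bounded away from zero,~\cite{XZ24}.
The klt hypothesis is needed already for graded factorial surfaces, see~\cite{Mor77}.

Our main result answers both parts of the question in the negative.
The failure occurs in dimension three, and it cannot be detected by any topological invariant of the singularity.

\begin{theorem}\label{thm:main}
For every integer $n\geq 1$, there is a three-dimensional positively graded normal $\cc$-algebra $R^{(n)}$ of finite type with the following properties:
\begin{itemize}
\item[(1)] $R^{(n)}$ is a Gorenstein unique factorization domain, and $\Spec R^{(n)}$ has an isolated canonical singularity at its vertex;
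\item[(2)] the link of the vertex is diffeomorphic to $S^5$; and
\item[(3)] a minimal system of homogeneous generators of $R^{(n)}$ consists of $5n+2$ elements, whose degrees are
\[
5 \qquad\text{and}\qquad 5n+1+m(5n-4),\quad 0\leq m\leq 5n.
\]
\end{itemize}
In particular, the vertex has embedding dimension $5n+2$, and it is not a complete intersection.
\end{theorem}

Taking products with affine spaces gives a negative answer to the first part of the question in every dimension $d\geq 3$.
These products are neither isolated nor terminal, and we make no claim about those two classes in dimension $d\geq 4$.

\begin{example}
For $n=1$, we obtain a Gorenstein ring of codimension $4$ with generators in degrees $5,6,7,8,9,10,11$.
The surface $\Proj R^{(1)}$ has two singular points, of orders $5$ and $11$, and anticanonical degree $5/11$.
For $n=2$, the degrees are $5,11,17,23,\ldots,65,71$.
\end{example}

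\subsection*{Cox rings of Fano varieties}
The global form of the Boundedness Question concerns Cox rings.
The Cox ring of a $\qq$-factorial projective toric variety of dimension $d$ and Picard rank $\rho$ has $d+\rho$ generators, no matter how singular the variety is.
No bound of this kind holds for klt Fano varieties.

\begin{theorem}\label{thm:cox}
For all $d\geq 2$ and $n\geq 1$, there is a $d$-dimensional klt Fano variety with class group $\zz$ whose Cox ring has exactly $5n+d$ minimal generators.
For $d=2$, it can be chosen to have simply connected smooth locus and exactly two singular points, both of which are cyclic quotient singularities.
\end{theorem}

\subsection*{Sasaki--Einstein five-spheres}
The metric cone over a compact Sasaki--Einstein manifold is an affine variety with an isolated klt singularity.
Many Sasaki--Einstein structures on $S^5$ were found by Boyer, Galicki, and Koll\'ar,~\cite{BGK05}, and by Ghigi and Koll\'ar,~\cite{GK07}.
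Collins and Sz\'ekelyhidi then produced infinitely many families,~\cite{CS19}.
In all of these constructions, the cone is a hypersurface in $\cc^4$.
One could hope that the Einstein equation restores a bound on the embedding dimension, but it does not.

\begin{theorem}\label{thm:se}
For every $n\geq 2$, the link of $\Spec R^{(n)}$ carries a Sasaki--Einstein metric whose K\"ahler cone is the complement of the vertex in $\Spec R^{(n)}$.
Thus, the cones over Sasaki--Einstein five-spheres have unbounded embedding dimension.
\end{theorem}

\subsection*{Strategy of proof}
We start with the quintic del Pezzo surface with one $A_4$ point and with a nodal anticanonical curve $C$ on it.
We extract a log canonical place $E$ over the node, and we contract $C$.
The result is a log del Pezzo surface $X$ with $\Cl(X)\simeq\zz$, on which $E$ is a nodal anticanonical curve.
The ring $R^{(n)}$ is the Cox ring of $X$.

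This way of producing surfaces is not new.
Modifications of nodal anticanonical curves occur in the classification of rank one log del Pezzo surfaces,~\cite{KM99,Koj99}.
Valuations at the node of a plane cubic underlie Orevkov's cuspidal curves,~\cite{Ore02}, and the degenerations of $\pp^2$ studied in~\cite[\S~6]{LXZ22}.
The point of the present work is the effect of the modification on the Cox ring.

The open surface $X\setminus E$ does not depend on the chosen place, and this keeps the class group and the topology under control.
On the other hand, the divisor that $E$ defines in $\Spec R^{(n)}$ does depend on it.
In \S~\ref{sec:boundary}, we show that this divisor is an affine toric surface with its two boundary curves glued together, and that the Hilbert basis of the corresponding cone grows linearly with $n$.
Since the divisor is principal, this determines the embedding dimension of the threefold.

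For Theorem~\ref{thm:se}, we use the birational map back to the quintic del Pezzo surface.
It sends anticanonical $\qq$-divisors on $X$ to divisors of small degree.
In \S~\ref{sec:lct}, we deduce that the $\alpha$-invariant of $X$ is at least $4/5$, which suffices for Tian's criterion.

\section{Preliminaries}\label{sec:prelim}
This section fixes the notation and states the known results on which the proofs rely.

\subsection{Terminology and conventions}
We work over $\cc$, and we use the language of~\cite{KM98} for singularities of pairs.
A klt Fano variety is a projective klt variety with ample anticanonical divisor.
If $A=\bigoplus_{d\geq 0}A_d$ is a finitely generated graded algebra with $A_0=\cc$, its \emph{vertex} is the point defined by $A_+\coloneqq\bigoplus_{d>0}A_d$.
The embedding dimension at the vertex is $\dim A_+/A_+^2$, which is also the cardinality of any minimal system of homogeneous generators.

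\begin{lemma}\label{lem:ci}
A canonical complete intersection singularity $p\in Y$ of dimension $d$ has embedding dimension at most $2d-1$.
\end{lemma}

\begin{proof}
Embed a neighborhood of $p$ in a smooth variety $V$ whose dimension is the embedding dimension $e$.
The equations of $Y$ vanish to order at least $2$ at $p$.
By inversion of adjunction for complete intersections,~\cite{EM04}, the minimal log discrepancy of $Y$ at $p$ equals that of $(V,(e-d)Y)$.
The blow-up of $p$ shows that the latter is at most $e-2(e-d)$.
Hence, $2d-e>0$.
\end{proof}

\subsection{Section rings}
The following statement collects results of Watanabe and Flenner,~\cite{Wat81,Fle81}.

\begin{proposition}\label{prop:section}
Let $X$ be a normal projective surface, let $L$ be an ample $\qq$-Cartier Weil divisor, and set $R\coloneqq\bigoplus_{d\geq 0}H^0(X,dL)$.
Then $R$ is a normal domain of finite type and of dimension $3$, and the following hold:
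\begin{itemize}
\item[(1)] $\Cl(R)\simeq\Cl(X)/\zz L$;
\item[(2)] $R$ is Cohen--Macaulay if and only if $H^1(X,dL)=0$ for all $d\in\zz$;
\item[(3)] $\omega_R\simeq\bigoplus_{d\in\zz}H^0(X,K_X+dL)$; and
\item[(4)] if $R$ is Cohen--Macaulay, $\Spec R$ is smooth away from the vertex, and $\omega_R$ vanishes in degrees $d\leq 0$, then $R$ has rational singularities.
\end{itemize}
\end{proposition}

\subsection{Cyclic quotient singularities}\label{ssec:cyclic}
Consider a chain of smooth rational curves of self-intersection at most $-2$ in the smooth locus of a normal projective surface.
Let $N$ be the absolute value of the determinant of its intersection matrix.
The chain can be contracted to a point $P$ of a normal projective surface,~\cite{Art62}.
The analytic germ at $P$ is $\cc^2/\mu_N$, where $\mu_N$ acts diagonally, and freely away from the origin.
The local class group is the character group of $\mu_N$.
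Suppose that two smooth curve germs are attached transversally to the two ends of the chain.
Then the coordinates $u_1,u_2$ on $\cc^2$ can be chosen so that the images of these germs are the images of the two axes.
We refer to~\cite[Theorem~4.15]{KM98} and~\cite[\S~3.3]{Kol13}.
We call $\cc^2\to\cc^2/\mu_N$ the \emph{orbifold chart} at $P$.

\subsection{Log canonical pairs and Einstein metrics}\label{ssec:lc}
Let $\Delta$ be an effective $\qq$-divisor on a smooth surface $Y$, and let $p\in Y$.
We will use three standard facts, see~\cite[Chapter~5]{KM98}.
\begin{itemize}
\item[(a)] If $\operatorname{mult}_p\Delta\leq 1$, then $(Y,\Delta)$ is log canonical at $p$.
\item[(b)] If $F\not\subset\Supp\Delta$ is a smooth curve through $p$ with $(\Delta\cdot F)_p\leq 1$, then $(Y,F+\Delta)$ is log canonical at $p$.
\item[(c)] Under a finite morphism of normal varieties that is \'etale in codimension one, log discrepancies are multiplied by ramification indices.
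In particular, their signs can be computed in an orbifold chart.
\end{itemize}

The first assertion below is the orbifold version of Tian's criterion,~\cite{Tia87}, due to Demailly and Koll\'ar,~\cite{DK01}, in the form used in~\cite{JK01}.
The second is the construction of Kobayashi and Boyer--Galicki, see~\cite[Chapter~11]{BG08}.

\begin{theorem}\label{thm:tian}
Let $X$ be a klt del Pezzo surface.
Assume that, for some $c>2/3$, the pair $(X,cD)$ is klt for every effective $\qq$-divisor $D\equiv-K_X$.
Then $X$ has an orbifold K\"ahler--Einstein metric.
Assume moreover that $-K_X\sim iL$ for a Weil divisor $L$ and an integer $i>0$, and that the complement $W$ of the vertex in $\Spec\bigoplus_{d\geq 0}H^0(X,dL)$ is smooth.
Then $W$ is the K\"ahler cone over a Sasaki--Einstein metric on the link.
\end{theorem}

\section{A sequence of log del Pezzo surfaces}\label{sec:surfaces}
Here we construct the surfaces and compute their class groups and intersection numbers.

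\subsection{The quintic del Pezzo surface with an $A_4$ point}\label{ssec:quintic}
Set
\[
S\coloneqq\cc[x,y,z,t]/(xt-z^2-xyz+y^3),\qquad \deg(x,y,z,t)=(1,2,3,5),
\]
and let $X_0\coloneqq\Proj S\subset\pp(1,2,3,5)$.
The relation can be written as $x(t-yz)=z^2-y^3$, so $\Spec S$ is smooth away from the vertex.
There, $\cc^*$ acts freely except along the orbit $x=y=z=0$.
Hence, the only singular point of $X_0$ is $Q\coloneqq[0:0:0:1]$.
It has type $\frac15(2,3)=A_4$, with orbifold coordinates $y,z$.

Define $H_0\coloneqq\{x=0\}$ and $C\coloneqq\{t=0\}$.
The curve $H_0$ is irreducible and smooth away from $Q$, and in the orbifold chart at $Q$ it is the cusp $z^2=y^3$.
Its complement is the affine plane with coordinates $\bar y\coloneqq y/x^2$ and $\bar z\coloneqq z/x^3$.
Thus, $\Cl(X_0)=\zz H_0$, and
\[
-K_{X_0}\sim C\sim 5H_0,\qquad H_0^2=\tfrac15,\qquad C\cdot H_0=1,\qquad C^2=5.
\]
On $X_0\setminus H_0=\aff^2$, the curve $C$ is defined by
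\[
f\coloneqq t/x^5=\bar z^2+\bar y\bar z-\bar y^3.
\]
Therefore, $C$ is an irreducible rational curve that avoids $Q$, and its only singular point is a node at the origin $o\in\aff^2$.
The line $\{\bar y=0\}$ is transverse to both branches of $C$ at $o$.

\subsection{The modification}\label{ssec:modification}
For the rest of the paper, we fix an integer $n\geq 1$ and we set
\begin{equation}\label{eq:constants}
b\coloneqq 5n,\qquad N\coloneqq b^2-3b+1,\qquad k\coloneqq n(b-4).
\end{equation}
Choose one branch of $C$ at $o$.
Blow up $o$, and then blow up $b-1$ more times, always at the point where the chosen branch meets the last exceptional curve.
Let $\pi\colon\widetilde X\to X_0$ be the composition.
We denote by $E_0$ the strict transform of $C$, and by $E_1,\ldots,E_b$ the exceptional curves, in the order in which they appear.
Then $E_0,E_1,\ldots,E_b$ is a cycle of smooth rational curves with
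\[
E_0^2=5-4-(b-1)=2-b,\qquad E_1^2=\cdots=E_{b-1}^2=-2,\qquad E_b^2=-1.
\]
Since we only blew up nodes of the boundary,
\begin{equation}\label{eq:crepant}
K_{\widetilde X}+E_0+\cdots+E_b=\pi^*(K_{X_0}+C)\sim 0.
\end{equation}
The chain $E_0,\ldots,E_{b-1}$ has determinant $(b-2)b-(b-1)=N$, up to sign.

\begin{definition}
Let $g\colon\widetilde X\to X$ be the contraction of $E_0,\ldots,E_{b-1}$ to a point $P$.
We write $E\coloneqq g(E_b)$, and we denote by $\widetilde H\subset\widetilde X$ and $H\subset X$ the strict transforms of $H_0$.
Finally, we set
\[
L\coloneqq H-nE,\qquad R=R^{(n)}\coloneqq\bigoplus_{d\geq 0}H^0(X,dL).
\]
\end{definition}

By construction, $X\setminus E=X_0\setminus C$, and the singular points of $X$ are $P$ and $Q$.
By \S~\ref{ssec:cyclic}, the pull-back of $E$ to the orbifold chart at $P$ is $\{u_1u_2=0\}$.
The map $E_b\to E$ is the normalization.
It identifies the two points
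\[
p_0\coloneqq E_b\cap E_0,\qquad p_\infty\coloneqq E_b\cap E_{b-1}.
\]

\begin{lemma}\label{lem:surface}
With the notation above, the following hold:
\begin{itemize}
\item[(1)] $(X,E)$ is log canonical and $K_X+E\sim 0$;
\item[(2)] $\Cl(X)$ is infinite cyclic, generated by $L$, and $E\sim 5L$;
\item[(3)] the pull-backs of $E$ and $H$ are
\[
g^*E=\sum_{j=0}^{b}\frac{b+1+j(b-4)}{N}\,E_j,\qquad g^*H=\widetilde H+\sum_{j=0}^{b}\frac{b-j}{N}\,E_j;
\]
\item[(4)] $E^2=5/N$, and $X$ is a klt del Pezzo surface; and
\item[(5)] $L$ generates the local class groups at $P$ and at $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (1) follows from~\eqref{eq:crepant}.

The open set $X\setminus(E\cup H)=\aff^2\setminus\{f=0\}$ has trivial class group, and its units are the scalar multiples of the powers of $f$.
Along $E_b$, local equations of the two branches of $C$ vanish to orders $1$ and $b$.
Hence,
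\begin{equation}\label{eq:divf}
\dv_X(f)=(b+1)E-5H=E-5L.
\end{equation}
So, $\Cl(X)$ is generated by $E$ and $L$, with the single relation $E=5L$.
This proves (2).

For (3), the coefficients of $E_b$ are $1$ and $0$, respectively, so it suffices to check that both expressions have degree $0$ on $E_0,\ldots,E_{b-1}$.
On $E_1,\ldots,E_{b-1}$, this holds because the coefficients are affine functions of $j$.
As $\widetilde H\cdot E_0=1$, on $E_0$ it amounts to the identities
\[
(2-b)(b+1)+(2b-3)+N=0,\qquad N+(2-b)b+(b-1)=0.
\]

By (3), we have
\[
E^2=g^*E\cdot E_b=-1+\frac{b+1}{N}+\frac{N-(b-4)}{N}=\frac5N.
\]
Since $X$ has quotient singularities and Picard rank one, (4) follows.

Near $Q$, the divisor $L$ agrees with $H_0$, which corresponds to a faithful character of $\mu_5$.
If $rL$ is Cartier at $P$, then it is Cartier in a neighborhood of $E$.
Hence, $rL\cdot E=r/N$ is an integer.
This gives (5).
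\end{proof}

\begin{lemma}\label{lem:vanishing}
We have $H^1(X,dL)=0$ for every $d\in\zz$.
\end{lemma}

\begin{proof}
For $d>-5$, the divisor $dL-K_X\sim(d+5)L$ is ample, and Kawamata--Viehweg vanishing on the klt surface $X$ applies.
For $d\leq -5$, Serre duality identifies $H^1(X,dL)$ with the dual of $H^1(X,(-5-d)L)$, which we have just treated.
\end{proof}

\section{The graded ring of the boundary}\label{sec:boundary}
By~\eqref{eq:divf}, the function $f$ defines an element of $R_5$ with divisor of zeros $E$.
We denote this element by $\tau$, and we set
\[
B\coloneqq R/\tau R.
\]
The goal of this section is to find the minimal generators of $B$.

\subsection{Comparison with a toric ring}
Consider the cone
\[
\sigma\coloneqq\Bigl\{(d,j)\in\rr^2 \Bigm| \tfrac{k}{N}\,d\leq j\leq\tfrac{k+1}{N}\,d\Bigr\},
\]
which is spanned by $(N,k)$ and $(N,k+1)$.
Let $\overline B\coloneqq\cc[\sigma\cap\zz^2]$, graded by the first coordinate.
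We write $\chi^\mu$ for the monomial attached to $\mu\in\sigma\cap\zz^2$, and $I\subset\overline B$ for the ideal spanned by the monomials in the interior of $\sigma$.
Define
\[
r\coloneqq(N,k+1),\qquad h_m\coloneqq(b+1,n)+m(b-4,n-1)\quad\text{for }0\leq m\leq b.
\]

\begin{lemma}\label{lem:monoid}
The following hold:
\begin{itemize}
\item[(1)] $h_b=(N,k)$, and $h_0,\ldots,h_{b-1}$ lie in the interior of $\sigma$;
\item[(2)] every element of $\sigma\cap\zz^2$ is a non-negative integral combination of two consecutive terms of the sequence $r,h_0,h_1,\ldots,h_b$;
\item[(3)] no term of this sequence is a sum of two non-zero elements of $\sigma\cap\zz^2$; and
\item[(4)] $h_0+h_b=h_1+h_{b-1}$ and $r+h_{b-1}=(b-3)h_0+h_{b-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Substituting~\eqref{eq:constants}, we find
\[
h_b=(N,k),\qquad \det(h_0,r)=\det(h_{m+1},h_m)=1,\qquad r+h_1=(b-2)h_0.
\]
All the vectors have positive first coordinate, so their slopes decrease strictly from $r$ to $h_b$.
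Hence, they subdivide $\sigma$ into unimodular cones.
This proves (1) and (2), and it shows that $r$ and $h_b$ are primitive.
Item (4) follows from the last displayed identity and from the fact that the $h_m$ form an arithmetic progression.

As $h_0,h_1$ is a basis of $\zz^2$, there is an integral linear form $\lambda$ with $\lambda(h_m)=1$ for all $m$.
Then $\lambda(r)=b-3>0$, so $\lambda\geq 1$ on every non-zero element of $\sigma\cap\zz^2$.
Therefore, each $h_m$ is indecomposable.
So is $r$, being the primitive generator of an extremal ray.
\end{proof}

\begin{proposition}\label{prop:boundary}
There is a constant $c\in\cc^*$ such that $B$ is isomorphic, as a graded ring, to
\[
I\oplus\cc[\rho]\subset\overline B,\qquad\text{where }\rho\coloneqq\chi^r+c\,\chi^{h_b}.
\]
\end{proposition}

\begin{proof}
We proceed in three steps.

\medskip
\noindent{\bf Step 1.} {\it We compute the restriction of $L$ to the normalization of $E$.}

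Since $\{\bar y=0\}$ is transverse to both branches of $C$ at $o$, the function $\bar y$ vanishes to order $1$ along each of $E_1,\ldots,E_b$, and the strict transform of $\{\bar y=0\}$ is disjoint from $E_b$.
The curve $\widetilde H$ is disjoint from $E_b$ as well.
Thus, the divisor
\[
L'\coloneqq L+n\dv_X(\bar y)
\]
does not have $E$ as a component, and its support meets $E$ only at $P$.
By Lemma~\ref{lem:surface}(3), the coefficients of $E_0$ and of $E_{b-1}$ in $g^*L'$ are
\[
\frac{b-n(b+1)}{N}=-\frac kN
\qquad\text{and}\qquad
\frac1N-n\Bigl(1-\frac{b-4}{N}\Bigr)+n=\frac{k+1}{N}.
\]
Hence, the pull-back of $L'$ to $E_b\simeq\pp^1$ is
\[
\Lambda\coloneqq-\frac kN\,p_0+\frac{k+1}{N}\,p_\infty.
\]
Let $\zeta$ be a coordinate on $E_b$ with $\dv(\zeta)=p_0-p_\infty$.
The functions $\zeta^j$ with $(d,j)\in\sigma$ form a basis of $H^0(E_b,\lfloor d\Lambda\rfloor)$.
In this way, we identify
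\[
\overline B=\bigoplus_{d\geq 0}H^0(E_b,\lfloor d\Lambda\rfloor).
\]

\medskip
\noindent{\bf Step 2.} {\it We describe the sheaves $\mathcal F_d\coloneqq\oo_X(dL')/\oo_X(dL'-E)$.}

Let $\nu\colon E_b\to E$ be the normalization.
Restriction of functions to $E$ gives maps
\begin{equation}\label{eq:restriction}
\mathcal F_d\longrightarrow\nu_*\oo_{E_b}(\lfloor d\Lambda\rfloor),
\end{equation}
which are compatible with multiplication and are isomorphisms away from $P$.

In the orbifold chart at $P$, the pull-back of $L'$ is the divisor of a meromorphic semi-invariant $\psi$, which has neither a zero nor a pole along either axis.
By Lemma~\ref{lem:surface}(5), the character $\theta$ of $\psi$ has order $N$.
Multiplication by $\psi^d$ identifies the analytic stalk of $\oo_X(dL')$ with the $\theta^d$-eigenspace of $\cc\{u_1,u_2\}$.
Each axis is an $N$-fold cover of the corresponding branch of $E$.
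So, the order of $\psi$ on an axis is $N$ times the corresponding coefficient of $\Lambda$.
It follows that, at $P$, the map~\eqref{eq:restriction} is the $\theta^d$-eigenspace of the first map in the exact sequence
\[
0\longrightarrow\cc\{u_1,u_2\}/(u_1u_2)\longrightarrow\cc\{u_1\}\oplus\cc\{u_2\}\longrightarrow\cc\longrightarrow 0.
\]
The last map is the difference of the constant terms, and $\mu_N$ acts trivially on its target.

Therefore,~\eqref{eq:restriction} is always injective, and it is an isomorphism if $N\nmid d$.
If $N\mid d$, its image is cut out by one linear relation between the values at $p_0$ and at $p_\infty$, and both values occur in this relation with non-zero coefficient.

\medskip
\noindent{\bf Step 3.} {\it We take global sections.}

We may compute $R$ using $L'$ in place of $L$.
As $dL'-E\sim(d-5)L$, Lemma~\ref{lem:vanishing} gives $B_d=H^0(X,\mathcal F_d)$.
By Step~2, $B$ is a graded subring of $\overline B$.
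The lattice points on the boundary of $\sigma$ are the multiples of $r$ and of $h_b$, so they only occur in degrees divisible by $N$.
Hence, $B_d=\overline B_d=I_d$ when $N\nmid d$.

Let $d=iN$ with $i\geq 1$.
Among the monomials of degree $d$, only $\chi^{ih_b}$ is non-zero at $p_0$, and only $\chi^{ir}$ is non-zero at $p_\infty$.
By Step~2, $B_d$ contains $I_d$ with codimension one, and it contains neither of these two monomials.
For $i=1$, this yields $B_N=I_N\oplus\cc\rho$, with $\rho$ as in the statement.
Since $\rho^i\notin I$, we obtain $B_{iN}=I_{iN}\oplus\cc\rho^i$ for every $i$.
\end{proof}

\subsection{Minimal generators}

\begin{proposition}\label{prop:generators}
The $b+1$ elements $\chi^{h_0},\ldots,\chi^{h_{b-1}},\rho$ form a minimal system of generators of $B$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:monoid}(3), the monomials $\chi^r,\chi^{h_0},\ldots,\chi^{h_b}$ are linearly independent modulo $\overline B_+^2$.
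Since $B_+^2\subset\overline B_+^2$, the elements in the statement are linearly independent in $B_+/B_+^2$.

We now show that they span $B_+/B_+^2$.
We have $\rho^i\in B_+^2$ for $i\geq 2$.
So, it suffices to prove that $\chi^\mu\in B_+^2$ for every interior lattice point $\mu\in\sigma$ other than $h_0,\ldots,h_{b-1}$.
This is clear if $\mu$ is a sum of two interior lattice points.
By Lemma~\ref{lem:monoid}(2), the only remaining possibilities are $\mu=h_0+ir$ and $\mu=h_{b-1}+ih_b$, with $i\geq 1$.
By Lemma~\ref{lem:monoid}(4),
\begin{align*}
\chi^{h_0+ir}&=\rho\cdot\chi^{h_0+(i-1)r}-c\,\chi^{h_1+(i-1)r}\cdot\chi^{h_{b-1}},\\
c\,\chi^{h_{b-1}+ih_b}&=\rho\cdot\chi^{h_{b-1}+(i-1)h_b}-\chi^{(b-3)h_0+(i-1)h_b}\cdot\chi^{h_{b-2}}.
\end{align*}
Every monomial on the right-hand sides belongs to $I$.
Hence, both expressions lie in $B_+^2$.
\end{proof}

\section{Log canonical thresholds}\label{sec:lct}
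We now bound the singularities of anticanonical $\qq$-divisors on $X$.
The first estimate takes place on the fixed surface $X_0$.

\begin{lemma}\label{lem:lct0}
Let $\Gamma\equiv H_0$ be an effective $\qq$-divisor on $X_0$.
Then $(X_0,\frac56\Gamma)$ is log canonical.
\end{lemma}

\begin{proof}
As $X_0$ has Picard rank one, $\Gamma$ is a convex combination of $H_0$ and of an effective $\qq$-divisor in the same class whose support does not contain $H_0$.
It is enough to treat these two cases.
The first follows from the description of $H_0$ in \S~\ref{ssec:quintic}, since an ordinary cusp has log canonical threshold $5/6$.

Assume that $H_0\not\subset\Supp\Gamma$.
By (a) and (c) in \S~\ref{ssec:lc}, it suffices to show that $\Gamma$ has multiplicity at most $1$ at every smooth point and in the orbifold chart at $Q$.
At a point of $H_0\setminus\{Q\}$, the multiplicity is at most $\Gamma\cdot H_0=1/5$.
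In the chart at $Q$, it is at most $5\,\Gamma\cdot H_0=1$.
Lastly, for $m$ sufficiently divisible, $m\Gamma$ is cut out by an element of $S_m$.
On $X_0\setminus H_0=\aff^2$, this element becomes a linear combination of the polynomials $\bar y^i\bar z^jf^l$ with $2i+3j+5l\leq m$.
Each of these has degree $i+j+3l\leq m$.
Thus, $\Gamma$ has multiplicity at most $1$ at every point of $\aff^2$.
\end{proof}

\begin{proposition}\label{prop:lct}
Assume that $n\geq 2$.
Then $(X,\frac45D)$ is log canonical for every effective $\qq$-divisor $D\equiv-K_X$.
\end{proposition}

\begin{proof}
We have $E\equiv-K_X$, and $(X,E)$ is log canonical.
By convexity, as in the previous proof, we may assume that $E\not\subset\Supp D$.

\medskip
\noindent{\bf Step 1.} {\it We bound the degree of $D$ on $X_0$, and we treat the points of $X\setminus E$.}

Let $D_0$ be the strict transform of $D$ on $X_0$, and set $\delta\coloneqq D_0\cdot C$, so that $D_0\equiv\delta H_0$.
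Let $\gamma\geq 0$ be the coefficient of $E_0$ in $g^*D$.
We push the relation $g^*D\equiv g^*E$ forward by $\pi$.
By Lemma~\ref{lem:surface}(3), we get $D_0+\gamma C\equiv\frac{b+1}{N}C$.
Since $b\geq 10$,
\begin{equation}\label{eq:delta}
\delta\leq\frac{5(b+1)}{b^2-3b+1}\leq 1.
\end{equation}
By Lemma~\ref{lem:lct0}, the pair $(X_0,\frac45D_0)$ is log canonical.
Hence, $(X,\frac45D)$ is log canonical on $X\setminus E=X_0\setminus C$.

\medskip
\noindent{\bf Step 2.} {\it We show that every log canonical place of $(X,E)$ centered at $P$ has non-negative log discrepancy with respect to $(X,\frac45D)$.}

By (c) in \S~\ref{ssec:lc}, we may work in the orbifold chart at $P$.
Let $\widehat D$ be the pull-back of $D$.
The log canonical places of $(\cc^2,\{u_1u_2=0\})$ centered at the origin are monomial valuations $w$, with weights $w_1\coloneqq w(u_1)>0$ and $w_2\coloneqq w(u_2)>0$.
The log discrepancy of $w$ with respect to $\cc^2$ is $w_1+w_2$.

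Let $i_1$ and $i_2$ be the intersection numbers at the origin of $\widehat D$ with $\{u_2=0\}$ and with $\{u_1=0\}$, respectively.
By Lemma~\ref{lem:surface}(4),
\[
i_1+i_2=N\,(D\cdot E)_P\leq N\,D\cdot E=5.
\]
For $m$ sufficiently divisible, the monomials $u_1^{mi_1}$ and $u_2^{mi_2}$ both occur in a local equation of $m\widehat D$.
Thus, $w(\widehat D)\leq w_1i_1$ and $w(\widehat D)\leq w_2i_2$.
It follows that $w(\widehat D)\bigl(\frac1{w_1}+\frac1{w_2}\bigr)\leq 5$, and so
\[
\frac45\,w(\widehat D)\leq\frac{4w_1w_2}{w_1+w_2}\leq w_1+w_2.
\]

\medskip
\noindent{\bf Step 3.} {\it We treat the points of $E$.}

Starting from $\widetilde X$, we blow up nodes of the boundary cycle until the strict transform of $D$ passes through none of them.
This takes finitely many blow-ups, as each one lowers the intersection number of the strict transform of $\Supp D$ with the reduced cycle.
Let $h\colon X'\to\widetilde X$ be the resulting morphism, $D'$ the strict transform of $D$, and $\sum F_i$ the reduced preimage of $E_0+\cdots+E_b$.
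Write
\[
K_{X'}+\tfrac45D'+\sum c_iF_i=(g\circ h)^*\bigl(K_X+\tfrac45D\bigr).
\]
The strict transform of $E$ has coefficient $0$.
Every other $F_i$ is a log canonical place of $(X,E)$ centered at $P$.
So, $c_i\leq 1$ for all $i$, by Step~2.

The divisor $(\pi\circ h)^*C$ is supported on $\sum F_i$, and all of its coefficients are at least $1$.
Since $D'$ contains no $F_i$, the inequality~\eqref{eq:delta} gives
\[
D'\cdot F_i\leq D'\cdot(\pi\circ h)^*C=D_0\cdot C\leq 1.
\]
As $D'$ avoids the nodes of $\sum F_i$, fact (b) in \S~\ref{ssec:lc} shows that $(X',\frac45D'+\sum F_i)$ is log canonical in a neighborhood of $\sum F_i$.
Since $c_i\leq 1$ for all $i$, we conclude that $(X,\frac45D)$ is log canonical in a neighborhood of $E$.
\end{proof}

\section{Proof of the theorems}
Throughout this section, $W$ denotes the complement of the vertex in $\Spec R$, and $q\colon W\to X$ is the quotient by $\cc^*$.

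\begin{proof}[Proof of Theorem~\ref{thm:main}]
We establish the algebraic properties first, and the topological ones afterwards.

\medskip
\noindent{\bf Step 1.} {\it We prove {\rm(1)}.}

Over $M\coloneqq X\setminus\{P,Q\}$, the map $q$ is a principal $\cc^*$-bundle.
Over a neighborhood of $P$, the variety $W$ is analytically $(\cc^2\times\cc^*)/\mu_N$, where $\mu_N$ acts on the factor $\cc^*$ through the character determined by $L$.
This character is faithful by Lemma~\ref{lem:surface}(5), so the action is free.
The same argument applies at $Q$.
Hence, $W$ is smooth.

We now apply Proposition~\ref{prop:section}.
Since $\Cl(X)=\zz L$, the ring $R$ is factorial.
It is Cohen--Macaulay by Lemma~\ref{lem:vanishing}.
As $K_X\sim-5L$, we have $\omega_R\simeq R(-5)$.
Thus, $R$ is Gorenstein and has rational singularities.
Rational Gorenstein singularities are canonical,~\cite[Corollary~5.24]{KM98}.

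\medskip
\noindent{\bf Step 2.} {\it We prove {\rm(3)} and the last assertion.}

By Proposition~\ref{prop:generators}, the ring $R/\tau R$ has $b+1$ minimal generators.
Their degrees are $b+1+m(b-4)$ for $0\leq m\leq b$, where $m=b$ corresponds to $\rho$.
All these degrees exceed $5$.
So, $R_d=0$ for $0<d<5$, and $\tau\notin R_+^2$.
Therefore, $\tau$ together with homogeneous lifts of the generators of $R/\tau R$ is a minimal system of generators of $R$.
It has $b+2=5n+2\geq 7$ elements.
By Lemma~\ref{lem:ci}, the vertex is not a complete intersection.

\medskip
\noindent{\bf Step 3.} {\it We show that $W$ is simply connected.}

Set $U\coloneqq X\setminus(E\cup H)=\aff^2\setminus\{f=0\}$.
After completing the square, the curve $\{f=0\}$ becomes $z'^2=\bar y^2(\bar y+\frac14)$, which is finite of degree two over the $\bar y$-line.
By the Zariski--van Kampen theorem, $\pi_1(U)$ is generated by two meridians in a general vertical line.
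We choose this line close to the simple branch point $\bar y=-\frac14$.
The relation coming from that branch point identifies the two meridians.
Hence, $\pi_1(U)\simeq\zz$, and the isomorphism is given by the winding number of $f$.

The divisor $L$ is supported on $E\cup H$.
So, the constant function $1$, viewed as a rational section of $\oo_X(L)$, defines a nowhere vanishing function $\xi$ of degree one on $q^{-1}(U)$.
It induces an isomorphism $q^{-1}(U)\simeq\cc^*\times U$.
The winding numbers of $\xi$ and $q^*f$ then identify $\pi_1(q^{-1}(U))$ with $\zz^2$.
On $W$, we have
\[
\dv(\xi)=q^*H-n\,q^*E,\qquad\dv(q^*f)=-5\,q^*H+(b+1)\,q^*E,
\]
and $q^*H$, $q^*E$ are reduced prime divisors.
Their meridians thus have classes $(1,-5)$ and $(-n,b+1)$.
These generate $\zz^2$, because $b+1-5n=1$.
As $W$ is smooth, the map $\pi_1(q^{-1}(U))\to\pi_1(W)$ is surjective, and it kills both meridians.
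Hence, $\pi_1(W)$ is trivial.

\medskip
\noindent{\bf Step 4.} {\it We prove {\rm(2)}.}

The complement of $W^\circ\coloneqq q^{-1}(M)$ in $W$ is a submanifold of real codimension $4$.
Thus, $\pi_i(W^\circ)\simeq\pi_i(W)$ for $i\leq 2$.
The homotopy sequence of the $\cc^*$-bundle $W^\circ\to M$ shows that $M$ is simply connected, and it gives an exact sequence
\begin{equation}\label{eq:homotopy}
0\longrightarrow\pi_2(W)\longrightarrow\pi_2(M)\longrightarrow\zz\longrightarrow 0.
\end{equation}
By the Hurewicz theorem and Poincar\'e duality,
\[
\pi_2(M)\simeq H_2(M,\zz)\simeq H^2_c(M,\zz)\simeq H^2(X,\zz).
\]
Since $X$ is normal and $M$ is simply connected, $X$ is simply connected.
So, $H^2(X,\zz)$ is torsion free.
It has rank one, because $X$ is a rational surface with quotient singularities and Picard rank one.
Now~\eqref{eq:homotopy} forces $\pi_2(W)=0$.

The link of the vertex is a closed smooth five-manifold that is homotopy equivalent to $W$.
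It is therefore $2$-connected.
By Smale's classification,~\cite{Sma62}, it is diffeomorphic to $S^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cox}]
For $d=2$, we take the surface $X$.
By Lemma~\ref{lem:surface}, it is a klt del Pezzo surface with class group $\zz L$, so its Cox ring is $R$.
Its singular points are the cyclic quotient singularities $P$ and $Q$.
Its smooth locus is simply connected by Step~4 above.

For $d>2$, let $R'\coloneqq R[s_1,\ldots,s_{d-2}]$ with $\deg s_i=1$, and set $Y\coloneqq\Proj R'$.
The ring $R'$ is factorial, Gorenstein, and canonical, and it has $5n+d$ minimal generators.
The action of $\cc^*$ on $\Spec R'$ is free outside a subset of codimension at least two.
Hence, $\Cl(Y)\simeq\zz$ is generated by $\oo_Y(1)$, the Cox ring of $Y$ is $R'$, and $\oo_Y(-K_Y)\simeq\oo_Y(d+3)$ is ample.
By taking slices for the action, we see that $Y$ is locally the quotient of a canonical variety by a finite cyclic group acting freely in codimension one.
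Thus, $Y$ is klt by (c) in \S~\ref{ssec:lc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:se}]
Let $D\equiv-K_X$ be an effective $\qq$-divisor.
The surface $X$ is klt, and $(X,\frac45D)$ is log canonical by Proposition~\ref{prop:lct}.
Hence, $(X,\frac34D)$ is klt.
We have $\frac34>\frac23$ and $-K_X\sim 5L$, and $W$ is smooth.
By Theorem~\ref{thm:tian}, $W$ is the K\"ahler cone over a Sasaki--Einstein metric on the link.
By Theorem~\ref{thm:main}, the link is $S^5$ and the vertex has embedding dimension $5n+2$.
\end{proof}

\end{document}
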